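# A strictly multiplicative integral regulator for higher Chow cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima-Filho proved that the current transform regulator commutes with exterior products up to a natural homotopy. We construct a naturally homotopic regulator, with integer coefficients, that commutes with products exactly. Its target is a path model of the Deligne–Beilinson complex whose product is strictly associative and commutative. The formula is obtained by stretching the imaginary parts of the coordinates in the logarithmic volume form of the simplex. An integral moving lemma shows that its domain computes the higher Chow groups in every codimension. We also show that no strictly multiplicative regulator takes values in the usual cone model.

## 1. Introduction

Consider the regulator $CH^p(U,n)\to H^{2p-n}_{\mathcal D}(U,\mathbb Z(p))$ of a smooth complex quasi-projective variety $U$. The best previous results on chain-level formulas and products are the following.

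* Kerr, Lewis and Müller-Stach [KLM] gave a cubical formula, and Kerr, Lewis and Lopatto [KLL] a simplicial one. Both use subcomplexes of cycles in good real position, which were shown to compute higher Chow groups only rationally. An integral moving lemma is recorded as missing in [KLL, §1] and [KLi, §§3–4]. Li [Li] obtained an integral regulator from an infinite family of homotopic maps on nested subcomplexes.
* Weißschuh [We] used a path model to obtain a morphism of partially defined, strictly commutative dg algebras. This requires alternating cycles and **rational** coefficients.
* Dos Santos, Hardt and Lima-Filho [DHL] constructed an integral chain map $\mathrm{Reg}$ on Suslin's equidimensional complex. That complex computes $CH^p(U,*)$ when $p\le\dim_{\mathbb C}U$ [Su]. The main theorem of Lima-Filho [LF] says that $\mathrm{Reg}$ commutes with exterior products **up to a natural homotopy**. His homotopy comes from a vanishing theorem, and no compatibility with associativity or commutativity is asserted.
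* Abstract $E_\infty$ regulators were constructed by Drew [Dr] for motivic cohomology and by Bunke, Nikolaus and Tamme [BNT] for $K$-theory. These are maps of spectra, not formulas on cycles.

We construct a regulator that is at once **explicit, integral and strictly symmetric monoidal** (Theorem A). To my knowledge it is the first with all three properties. Theorem A implies Lima-Filho's theorem, with a closed formula for the homotopy. Theorem B is the integral moving lemma. Theorem C shows that the change of target complex is unavoidable.

We compare our map with $\mathrm{Reg}$, and do not address its integral comparison with Bloch's abstract cycle class. The proofs use neither the results of [LF] nor the general theory of transforms in [DHL].

## 2. Definitions and results

Throughout, $U=X\setminus D$, where $X$ is a smooth connected projective variety and $D$ is a simple normal crossing divisor, possibly empty. The compactification is part of the data, and products carry the product compactification. A *proper map* is a morphism $g:X\to X'$ with $g^{-1}(U')=U$. The symbol $\dim$ denotes real dimension.

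### 2.1 Cycles

Write $\Delta^n=\mathbb C^n$, with coordinates $t_1,\dots,t_n$, and put $t_0=0$, $t_{n+1}=1$. The barycentric coordinates are $z_j=t_{j+1}-t_j$ for $0\le j\le n$. The face map $\iota_j$ onto $\{z_j=0\}$ repeats $t_j$, and $\partial=\sum(-1)^j\iota_j^*$. We identify $\Delta^m\times\Delta^n$ with $\Delta^{m+n}$ by concatenating coordinates.

A *flat* is a nonempty subspace of $\Delta^n$ defined by equations $t_i=t_j$, with $0\le i,j\le n+1$. A *real flat* is the set of real points of a flat. Face maps, permutations of coordinates and coordinate projections send flats onto flats, and real flats onto real flats.

A subvariety $Z\subset\Delta^n\times U$ of complex codimension $p$ *meets $L\subset\Delta^n$ properly* if
$$\dim Z\cap(L\times U)\le\dim(L\times U)-2p .$$
There are three complexes
$$\mathcal Z^p_{\rm eq}(U,*)\subset\mathcal Z^p_{\mathbb R}(U,*)\subset\mathcal Z^p(U,*).$$
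They are generated by the subvarieties that meet properly, respectively, all points, all flats and real flats, and all faces. The first is Suslin's complex and the last is Bloch's. We call cycles in the middle complex *$\mathbb R$-admissible*.

More generally, let
$$\mathcal Z_{\mathbb R}(U_1,\dots,U_r)\subset\mathcal Z^{p_1}(U_1,*)\otimes\dots\otimes\mathcal Z^{p_r}(U_r,*)$$
be the subcomplex spanned by tensors of subvarieties $Z_1\otimes\dots\otimes Z_r$ such that every partial product $\prod_{j\in J}Z_j$ is $\mathbb R$-admissible. It contains all tensors of equidimensional cycles.

For an $(m,n)$-shuffle $\tau$, put $\lambda_\tau(t)=(t_{\tau(1)},\dots,t_{\tau(m+n)})$. The Eilenberg–Zilber product
$$A\bar\times B=\sum_\tau\operatorname{sgn}(\tau)\,\lambda_\tau^*(A\times B)$$
is a chain map $\mathcal Z_{\mathbb R}(U,V)\to\mathcal Z_{\mathbb R}(U\times V)$. On equidimensional cycles it is everywhere defined, associative and graded commutative.

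### 2.2 Two models of the Deligne–Beilinson complex

We regard currents as forms with distribution coefficients, so that
$$\langle S,\varphi\rangle=\int S\wedge\varphi,\qquad \langle dS,\varphi\rangle=(-1)^{\deg S+1}\langle S,d\varphi\rangle,\qquad S\times S'=\mathrm{pr}_1^*S\wedge\mathrm{pr}_2^*S'.$$
Let $\mathscr I(U)\subset\mathscr D(U)$ denote the locally integral currents and all currents.

A *null form* is a smooth section of $\Omega^\bullet_X(\log D)(-D)\otimes\Lambda^{0,\bullet}$. The continuous dual of the complex of null forms is the complex $\mathscr D_{\log}(U)$ of logarithmic currents. It has a Hodge filtration $F$, an exterior product, and a restriction map to $\mathscr D(U)$, which we omit from the notation.

The *cone model* is
$$\mathcal C^k(U,p)=\mathscr I^k(U)\oplus F^p\mathscr D^k_{\log}(U)\oplus\mathscr D^{k-1}(U),\qquad d(T,\omega,W)=(dT,d\omega,\omega-T-dW).$$
After multiplication by $(2\pi i)^p$, it computes $H^*_{\mathcal D}(U,\mathbb Z(p))$ [DHL, §1]. For $\mu\in\mathbb C$, Beilinson's product $(T,\omega,W)\boxtimes_\mu(T',\omega',W')$ is
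$$\Big(T\times T',\ \omega\times\omega',\ W\times\big(\mu T'+(1-\mu)\omega'\big)+(-1)^k\big((1-\mu)T+\mu\omega\big)\times W'\Big),$$
where $k=\deg T$.

Our second model is Weißschuh's path model, with absolutely continuous paths in place of polynomial ones. Call $b:[0,1]\to\mathscr D(U)$ *integrable* if it is weakly measurable and satisfies the following bound. For each compact subset of $U$, there are $N$ and $m\in L^1[0,1]$ such that $|\langle b(x),\varphi\rangle|\le m(x)\|\varphi\|_{C^N}$ for all $\varphi$ supported there. Integrable functions that agree almost everywhere are identified. Call $a$ *absolutely continuous* if $a(x)=a(0)+\int_0^x\dot a$ with $\dot a$ integrable.

The *path model* $\mathcal E^k(U,p)$ consists of pairs $(a+dx\wedge b,\ \omega)$ such that:

* $a$ is absolutely continuous of degree $k$, and $b$ is integrable of degree $k-1$;
* $a(0)\in\mathscr I^k(U)$, $\ \omega\in F^p\mathscr D^k_{\log}(U)$, and $\omega|_U=a(1)$.

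Its differential and product are
$$d(a+dx\wedge b,\omega)=\big(da+dx\wedge(\dot a-db),\ d\omega\big),$$
$$(a+dx\wedge b,\omega)\boxtimes(a'+dx\wedge b',\omega')=\big(a\times a'+dx\wedge(b\times a'+(-1)^ka\times b'),\ \omega\times\omega'\big).$$
The product is well defined because $a$ and $a'$ satisfy the above bound with $m$ constant. It is the wedge product of current-valued forms on the interval. Hence it is associative, graded commutative and satisfies the Leibniz rule.

**Lemma 1.** *The map $\mathrm{ev}(a+dx\wedge b,\omega)=(a(0),\omega,\int_0^1b)$ is a natural chain homotopy equivalence $\mathcal E\to\mathcal C$ over $\mathbb Z$. For $F=(a+dx\wedge b,\omega)$ of degree $k$ and $F'=(a'+dx\wedge b',\omega')$, put*
$$J_\mu(F\otimes F')=\Big(0,0,(-1)^{k+1}\iint_{[0,1]^2}(1_{x<y}-\mu)\,b(x)\times b'(y)\,dx\,dy\Big).$$
*Then $\mathrm{ev}(F\boxtimes F')-\mathrm{ev}F\boxtimes_\mu\mathrm{ev}F'=(dJ_\mu+J_\mu d)(F\otimes F')$.*

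*Proof.* The map $\mathrm{ev}$ is a chain map with chain section
$$(T,\omega,W)\mapsto((1-x)T+x\omega+dx\wedge W,\ \omega).$$
Its kernel is contracted by $(a+dx\wedge b,0)\mapsto(\int_0^xb,0)$.

Put $e(x,y)=1_{x<y}-\mu$, $T=a(0)$ and $T'=a'(0)$. Then
$$\int_0^1e\,\dot a(x)\,dx=a(y)-(1-\mu)T-\mu\omega,\qquad \int_0^1e\,\dot a'(y)\,dy=\mu T'+(1-\mu)\omega'-a'(x).$$
So the left side of the asserted identity is
$$\Big(0,0,\iint e\,\big[(-1)^k\dot a(x)\times b'(y)-b(x)\times\dot a'(y)\big]\Big).$$
Expanding the right side gives the same expression, since the terms containing $db$ and $db'$ cancel. ∎

### 2.3 The regulator

Put
$$\theta_n=\frac1{(2\pi i)^n}\,\frac{dt_1\wedge\dots\wedge dt_n}{z_0z_1\cdots z_n},\qquad h_x(t)=\operatorname{Re}t+ix\operatorname{Im}t .$$
Let $\vartheta_n=\alpha_n(x)+dx\wedge\beta_n(x)$ be the pull-back of $\theta_n$ under
$$(0,1]\times\Delta^n\to\Delta^n,\qquad (x,t)\mapsto h_x^{-1}(t)=\operatorname{Re}t+\tfrac ix\operatorname{Im}t .$$
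For $Z\in\mathcal Z^p_{\mathbb R}(U,n)$, define $R(Z)=(a_Z+dx\wedge b_Z,\ \omega_Z)$ by
$$\langle a_Z(x),\varphi\rangle=\int_Z\alpha_n(x)\wedge\varphi,\qquad \langle b_Z(x),\varphi\rangle=\int_Z\beta_n(x)\wedge\varphi,\qquad \langle\omega_Z,\varphi\rangle=\int_Z\theta_n\wedge\varphi. \tag{1}$$
In the last integral $\varphi$ is any null form. Thus the path is the push-forward of $\vartheta_n|_Z$ to $U$.

To define it at $x=0$, orient $\mathbb R^n\subset\Delta^n$ by $dz_1\wedge\dots\wedge dz_n$. Let $Z_{\mathbb R}$ be the intersection cycle of $Z$ with $\mathbb R^n\times U$, and set
$$a_Z(0)=T_Z:=(-1)^{\binom n2}\,\mathrm{pr}_{U*}\big(Z_{\mathbb R}\cap\{z_0,\dots,z_n\ge0\}\big).$$
This is a proper push-forward of a semi-algebraic chain, so it is locally integral. In our normalization $\mathrm{Reg}(Z)=(T_Z,\omega_Z,W_Z)$, where $W_Z$ is recalled in §5.

**Theorem A.**

(a) *Formula (1) defines a chain map $R:\mathcal Z^p_{\mathbb R}(U,*)\to\mathcal E^{2p-*}(U,p)$. It commutes with proper push-forward and with enlarging $D$.*

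(b) *For all $A\otimes B\in\mathcal Z_{\mathbb R}(U,V)$, and in particular for all equidimensional $A$ and $B$,*
$$R(A\bar\times B)=R(A)\boxtimes R(B).$$

(c) *On $\mathcal Z_{\rm eq}$ we have $\mathrm{ev}\circ R-\mathrm{Reg}=d\mathbf K+\mathbf K\partial$, for an explicit natural homotopy $\mathbf K$.*

(d) *The path component of $R$ commutes exactly with restriction to smooth subvarieties, and hence with intersection products, under the proper intersection hypotheses of §6.*

On equidimensional cycles, then, $R$ is a monoidal natural transformation between lax symmetric monoidal functors to complexes of abelian groups. All associativity and symmetry diagrams, for any number of factors, commute exactly. For example, on an abelian variety $R$ is a homomorphism of graded commutative dg rings for the Pontryagin product.

**Theorem B.** *For all $r\ge1$ and all $p_1,\dots,p_r$, the inclusion*
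$$\mathcal Z_{\mathbb R}(U_1,\dots,U_r)\subset\textstyle\bigotimes_j\mathcal Z^{p_j}(U_j,*)$$
*is a quasi-isomorphism over $\mathbb Z$.*

So the domains in Theorem A(a) and A(b) have the correct integral homology in every codimension.

**Theorem C.** *Fix $\mu\in\mathbb C$. Let $r:\mathcal Z^p_{\rm eq}(U,*)\to\mathcal C^{2p-*}(U,p)$ be a family of chain maps that is compatible with isomorphisms and induces the same maps on homology as $\mathrm{Reg}$. Then the identity $r(A\bar\times B)=r(A)\boxtimes_\mu r(B)$ fails for some $A$ and $B$.*

## 3. A Cauchy–Stokes formula

We use the following standard facts. Let $M$ be an oriented semi-algebraic manifold with corners. Let $S\subset M$ be closed and semi-algebraic, with $S$ and $S\cap\partial M$ of real codimension at least $2p$ in $M$ and $\partial M$ respectively.

* By Poincaré–Lefschetz duality, a class $C\in H^{2p}_S(M;\mathbb Z)$ is a semi-algebraic chain of codimension $2p$, supported in $S$, whose boundary is $C|_{\partial M}$.
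* Such classes pull back functorially. Pull-back along a projection is the product with the fibre. For algebraic cycles, pull-back agrees with the algebraic one [Fu, Ch. 19].
* Stokes' theorem holds on these chains for compactly supported smooth forms [He].

Let $P$ be a product of compact intervals and spheres. Let $Q=\Delta^{n_1}\times\dots\times\Delta^{n_r}$, $n=\sum n_i$, and $\theta_Q=\theta_{n_1}\wedge\dots\wedge\theta_{n_r}$. Along a facet $Q'=\{z=0\}$, where $z$ is a barycentric coordinate, we have
$$\theta_Q=\frac{\epsilon(Q')}{2\pi i}\,\frac{dz}z\wedge\theta',\qquad\theta'|_{Q'}=\theta_{Q'},\qquad\epsilon(Q')=\pm1 .$$
For the $j$-th facet of $\Delta^n$ the sign is $(-1)^j$.

Put $\bar Q=\prod\mathbb P^{n_i}$. The form $\theta_Q$ has no pole along the hyperplanes at infinity, because the denominator of $\theta_{n_i}$ has degree $n_i+1$.

A *test form* is a finite sum of wedge products of a smooth form on $P\times\bar Q\times X$ with a null form. Call $C\in H^{2p}_S(P\times Q\times U;\mathbb Z)$ *good* if $S$ meets $P'\times Q'\times U$ in real codimension at least $2p$, for all faces $P'\subseteq P$ and $Q'\subseteq Q$.

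**Proposition 2.** *Let $C$ be good. Then $\int_C\theta_Q\wedge\psi$ converges absolutely for every test form $\psi$ of degree $\dim C-n$. For test forms of degree one less,*
$$(-1)^n\int_C\theta_Q\wedge d\psi=\int_{C|\partial P}\theta_Q\wedge\psi-\sum_{\text{facets }Q'}\epsilon(Q')\int_{C|Q'}\theta_{Q'}\wedge\psi. \tag{2}$$

Cubical results of this type are due to Hanamura, Kimura and Terasoma [HKT] and to Kimura [Ki]. We prove the version we need.

*Proof.* Put $k=\dim C$. Let $Y$ be the complement of $Q\times U$ in $\bar Q\times X$. Let $Y^+$ be the union of $Y$ with the closures of the facets; it is a normal crossing divisor. Choose a real analytic function $\rho\ge0$ on $\bar Q\times X$ that vanishes exactly on $Y$ and on the faces of complex codimension at least two. A normalized sum of squared absolute values of homogeneous equations will do.

*Step 1: convergence.* We show that a $k$-form $\Psi$ of either type $\theta_Q\wedge\psi$ or $d\log\rho\wedge\theta_Q\wedge\psi$ is absolutely integrable on $S$.

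By Hironaka's uniformization theorem [BM1, Thm. 0.1], the closure of $S$ in $P\times\bar Q\times X$ is the image of a compact real analytic manifold $N$, of dimension at most $k$, under an analytic map $\pi$. Discard the components that have smaller dimension or map into $Y^+$. This loses only a null subset of $S$.

Next principalize the pull-backs of $(\rho)$ and of the ideals $(\operatorname{Re}g,\operatorname{Im}g)$, where $g$ runs over local equations of components of $Y^+$ [BM2]. In suitable local coordinates $y$ on $N$, each of $g\circ\pi$ and $\rho\circ\pi$ is then a monomial times a nowhere vanishing complex-valued analytic function. Hence
$$\pi^*\Psi=G(y)\,\frac{dy_1\wedge\dots\wedge dy_k}{y_1\cdots y_k}$$
with $G$ smooth. It suffices to show that $G$ vanishes on every coordinate hyperplane, since $\pi^*\Psi$ is then smooth on the compact manifold $N$.

By continuity, we need only show that $\pi^*\Psi$ is smooth near a point $y^0$ at which exactly one coordinate, say $y_1$, vanishes. Near $y^0$, any product of smooth forms, forms $d\log g$, and $d\log\rho$ pulls back to $\eta_1+(dy_1/y_1)\wedge\eta_2$ with $\eta_1,\eta_2$ smooth. There are three cases.

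* Suppose $\pi(y^0)$ lies over a component $\{g=0\}$ of $Y$. Then $\Psi$ is $g$ times a sum of such products. Over $D$ this is the definition of a null form. At infinity in $\bar Q$, it holds because $\theta_Q$ contains the factor $dg=g\,d\log g$ and has no pole along $g=0$. Since $y_1$ divides $g\circ\pi$, the pole cancels.

* Suppose $\pi(y^0)$ does not lie over $Y$, and lies on exactly $c\ge1$ facets. Then $\Psi$ is a product of logarithmic differentials and a smooth form $\eta$. We can take $\deg\eta=k-c$, except for the second type with $c\ge2$, where $\deg\eta=k-c-1$. In all cases $\deg\eta>k-2c$. Near $y^0$, the map $\pi$ sends $\{y_1=0\}$ into the intersection of $S$ with these $c$ facets, which has dimension at most $k-2c$. So $\pi^*\eta$ restricts to zero on $\{y_1=0\}$. It therefore lies in the ideal generated by $y_1$ and $dy_1$, and the pole cancels.

* In the remaining case $\Psi$ is smooth at $\pi(y^0)$.

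*Step 2: reduction to one facet.* Fix a smooth function $\chi$ that equals $0$ near $0$ and equals $1$ on $[1,\infty)$. Replace $\psi$ by $\chi(\rho/\varepsilon)\psi$. The form $d\chi(\rho/\varepsilon)$ is a uniformly bounded multiple of $d\log\rho$, supported in $\{0<\rho\le\varepsilon\}$.

Apply Step 1 to $C$ and to its restrictions to faces. By dominated convergence, each term of (2) for $\chi(\rho/\varepsilon)\psi$ tends to the corresponding term for $\psi$. Using a partition of unity, we may therefore assume that $\psi$ has compact support in $P\times Q\times U$ and that this support meets at most one facet $Q'=\{z=0\}$. If it meets none, (2) is Stokes' theorem.

*Step 3: one facet.* Write $\theta_Q\wedge\psi=(dz/z)\wedge\eta$, with $\eta$ smooth and compactly supported. Put $z=re^{i\phi}$ and $\chi_\varepsilon=\chi(r/\varepsilon)$. Stokes' theorem for $\chi_\varepsilon\theta_Q\wedge\psi$ reduces (2) to
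$$\lim_{\varepsilon\to0}\int_Cd\chi_\varepsilon\wedge\frac{dz}z\wedge\eta=2\pi i\int_{C|Q'}\eta. \tag{3}$$
The integrand on the left equals $i\,d\chi_\varepsilon\wedge d\phi\wedge\eta$.

Pull $C$ back to polar coordinates $(r,\phi)\in[0,\infty)\times S^1$. The new boundary at $r=0$ is $-S^1\times C|_{Q'}$. Apply Stokes' theorem to the smooth form $i(\chi_\varepsilon-1)\,d\phi\wedge\eta$. The boundary at $r=0$ contributes the right side of (3). The term containing $d\eta$ and the term over $\partial P$ are integrals of bounded forms over sets whose measure tends to zero. This proves (3). ∎

Every null form can be written as $\varphi=\sum g_i\varphi_i$, with finitely many fixed null forms $\varphi_i$ and $|g_i|\le\|\varphi\|$. Here $\|\varphi\|$ is the supremum norm in the bundle of null forms. So the absolutely convergent integrals of Proposition 2 define currents of order zero.

## 4. Proof of Theorem A(a) and (b)

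### Convergence and the boundary formula

Let $Z$ be $\mathbb R$-admissible and put $h(x,t)=h_x(t)$. Each $h_x$ commutes with the face maps. For $x>0$ it is an orientation-preserving diffeomorphism of each face, and $h_0$ projects each face linearly onto its real points. Hence $h^*Z$ is good on $P\times\Delta^n\times U$ for every point or closed interval $P\subset[0,1]$.

Over $x>0$, the chain $h^*Z$ is the image of $P\times Z$ under $(x,t,u)\mapsto(x,h_x^{-1}t,u)$. By Proposition 2 and Fubini's theorem, $\omega_Z$ exists, $a_Z(x)$ exists for all $x>0$, and $b_Z$ exists almost everywhere and is integrable. Moreover
$$\langle a_Z(x),\varphi\rangle=\int_{h_x^*Z}\theta_n\wedge\varphi,\qquad \int_0^x\langle b_Z,\varphi\rangle=\int_{h^*Z|[0,x]}\theta_n\wedge\varphi. \tag{4}$$

We claim that the first formula also holds at $x=0$. Write $t=\xi+i\eta$. With our orientations,
$$h_0^*Z=(-1)^{\binom n2}\,\mathbb R^n_\eta\times Z_{\mathbb R}.$$
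Only the $d\eta_1\cdots d\eta_n$ part of $\theta_n$ contributes, and the facets meet $Z_{\mathbb R}$ in null sets. So it suffices to prove the following version of Perron's formula, for $\xi$ off the facets:
$$\frac1{(2\pi)^n}\int_{\mathbb R^n}\frac{d\eta_1\cdots d\eta_n}{z_0\cdots z_n}=\begin{cases}1&\text{if all }\operatorname{Re}z_j>0,\\0&\text{otherwise.}\end{cases} \tag{5}$$
The integral converges absolutely by Young's inequality. By the residue theorem,
$$\frac1{2\pi}\int_{\mathbb R}\frac{d\eta_1}{t_1(t_2-t_1)}$$
is $0$ if $\operatorname{Re}z_0$ and $\operatorname{Re}z_1$ have opposite signs, and is $\pm1/t_2$ if both have sign $\pm$. Now integrate $\eta_2,\dots,\eta_n$ in turn. The result vanishes unless all $\operatorname{Re}z_j$ have the same sign. That sign must be positive, since $\sum z_j=1$, and the result is then $1/t_{n+1}=1$. This proves the claim.

Apply (2) to $h^*Z$, first with $P=\{x\}$ and then with $P=[0,x]$. Since $\deg a_Z=2p-n$ and $\deg b_Z=2p-n-1$, we obtain
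$$da_Z(x)=a_{\partial Z}(x),\qquad d\omega_Z=\omega_{\partial Z},\qquad a_Z(x)-a_Z(0)=\int_0^x(db_Z+b_{\partial Z}).$$
Thus $a_Z$ is absolutely continuous and $\dot a_Z-db_Z=b_{\partial Z}$. Since $\theta_n$ has type $(n,0)$, the current $\omega_Z$ has type $(p,p-n)$ and lies in $F^p$. Therefore $R(Z)\in\mathcal E^{2p-n}(U,p)$ and $dR(Z)=R(\partial Z)$.

### Naturality

Compatibility with enlarging $D$ is clear. Let $g$ be a proper map. It pulls null forms back to null forms.

If $Z\to(1\times g)(Z)$ is generically finite, the image meets properly every set that $Z$ meets properly. The equality $g_*R(Z)=R(g_*Z)$ is then a change of variables in (1). If the map is not generically finite, both sides vanish for dimension reasons. The value at $x=0$ follows by continuity. This proves (a).

### Multiplicativity

We need the shuffle identity
$$\sum_\tau\operatorname{sgn}(\tau)\,(\lambda_\tau^{-1})^*\theta_{m+n}=\theta_m\wedge\theta_n. \tag{6}$$
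It appears in [LF], with a proof credited to Aguiar, and is a form of the Kleiss–Kuijf relation. Here is a direct proof.

For a word $w$, put $\Pi(w)=1/\big(w_1(w_2-w_1)\cdots(w_N-w_{N-1})\big)$. Identity (6) is the case $c=1$ of
$$\sum_{w\text{ shuffle of }u,v}\Pi(w,c)=c\,\Pi(u,c)\,\Pi(v,c).$$
This is clear if $u$ or $v$ is empty. Otherwise, separate the shuffles according to their last letter, $u_m$ or $v_n$. By induction the sum is
$$\Pi(u)\Pi(v)\left[\frac{u_m}{(c-u_m)(u_m-v_n)}+\frac{v_n}{(c-v_n)(v_n-u_m)}\right]=\frac{c\,\Pi(u)\Pi(v)}{(c-u_m)(c-v_n)},$$
as required.

The map $h_x^{-1}$ acts in the same way on every coordinate, so it commutes with each $\lambda_\tau$. Pulling back (6) therefore gives
$$\sum_\tau\operatorname{sgn}(\tau)\,(\lambda_\tau^{-1})^*\vartheta_{m+n}=\vartheta_m\wedge\vartheta_n=\alpha_m\wedge\alpha_n+dx\wedge\big(\beta_m\wedge\alpha_n+(-1)^m\alpha_m\wedge\beta_n\big).$$
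Wedge this identity with $\mathrm{pr}_1^*\varphi\wedge\mathrm{pr}_2^*\varphi'$ and integrate over $A\times B$. Each term converges absolutely by (a), because $A$, $B$ and all $\lambda_\tau^*(A\times B)$ are $\mathbb R$-admissible. For the $dx$ part this holds for almost every $x$.

The left side gives $R(A\bar\times B)$. By Fubini's theorem, the right side gives $R(A)\boxtimes R(B)$. Product test forms determine a current, so the paths agree for $x>0$, and at $x=0$ by continuity. The same calculation with null forms at $x=1$ gives $\omega_{A\bar\times B}=\omega_A\times\omega_B$. This proves (b). ∎

## 5. Proof of Theorem A(c)

Put
$$w_j=\frac{t_j}{t_j-t_{j+1}},\qquad \Gamma_j=\{t\in\Delta^n:\ 0\le t_{j+1}\le\dots\le t_n\le1\}.$$
Written as an integral, the third component of the regulator of [DHL] and [LF] is
$$\langle W_Z,\varphi\rangle=\sum_{j=1}^n\frac{\pm1}{(2\pi i)^j}\int_{Z\cap(\Gamma_j\times U)}\log w_j\;d\log w_1\wedge\dots\wedge d\log w_{j-1}\wedge\varphi. \tag{7}$$
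The logarithm is the principal branch, and the signs depend only on $n$ and $j$.

These signs are determined by the requirement that $(T_Z,\omega_Z,W_Z)$ be a chain map. To see this, take $U=\Delta^n$ and let $Z$ be the diagonal. The difference between two valid choices is closed off the facets. If $j$ is the largest index where they differ, then near a general point of $\Gamma_j$ the derivative of the difference is a nonzero multiple of $[\Gamma_j]\wedge d\log w_1\wedge\dots\wedge d\log w_j$. This is a contradiction.

**The homotopy.** Let $Q=(\Delta^1)^n$, with coordinates $y_1,\dots,y_n$. Define $\kappa:Q\to\Delta^n$ by $t_j=y_jy_{j+1}\cdots y_n$. This map is birational, and direct calculation gives $\kappa^*\theta_n=\theta_Q$ and $\kappa^*w_j=y_j/(y_j-1)$. For $1\le j\le n$, define $f_j:[0,1]^2\times Q\to\Delta^n$ by
$$f_j(x,x',y)=h_x\,\kappa\big(y_1,\dots,y_{j-1},\ h_{x'}y_j,\ \operatorname{Re}y_{j+1},\dots,\operatorname{Re}y_n\big).$$
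Since $Z$ is equidimensional, $f_j^*Z$ is good. Put
$$\langle K(Z),\varphi\rangle=\sum_{j=1}^n\int_{f_j^*Z}\theta_Q\wedge\varphi,\qquad \mathbf K=(0,0,-K).$$
The current $K(Z)$ has degree $2p-n-2$. It is natural, by change of variables as in §4. We apply (2) with $\deg\varphi=\dim Z-n+1$.

**The boundary of the square.** It is $\{x=1\}-\{x=0\}-\{x'=1\}+\{x'=0\}$. Since $f_j|_{x'=1}=f_{j+1}|_{x'=0}$, the last two sides telescope.

The maps $f_j|_{x=0}$ and $f_1|_{x'=0}$ take values in $\mathbb R^n$. They contribute zero, because $\deg\varphi>\dim Z_{\mathbb R}$. The map $f_n|_{x'=1}=h_x\kappa$ contributes $-\int_0^1b_Z$, by (4) and the change of variables $\kappa$.

Let $W'_Z$ be the contribution of $x=1$. In its $j$-th term, use $y_j'=h_{x'}y_j$ as a coordinate, and integrate out $x',\operatorname{Im}y_{j+1},\dots,\operatorname{Im}y_n$.

* By (5) with $n=1$, integration over $\operatorname{Im}y_i$ gives the indicator function of $\operatorname{Re}y_i\in[0,1]$.
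* For $y_j'\notin\mathbb R$, integration over $x'$ integrates $\theta_1$ along the vertical ray from $\infty$ to $y_j'$ that avoids $\mathbb R$. This gives $(2\pi i)^{-1}\log\big(y_j'/(y_j'-1)\big)$.

Finally, $\kappa$ identifies $\mathbb C^j\times[0,1]^{n-j}$ with $\Gamma_j$ outside sets of smaller dimension. By equidimensionality, all exceptional sets above are null in the chains concerned. So $W'_Z$ has the form (7).

**The facets of $Q$.** The facet $y_i=0$ has sign $(-1)^{i-1}$, and the facet $y_i=1$ has sign $(-1)^i$.

* On $y_i=0$ with $i\ge2$, the map $f_j$ is independent of $y_1$. The integrand contains no $d\bar y_1$, so the integral vanishes.
* On $y_j=0$ and on $y_j=1$, the map $f_j$ is independent of $x'$. The integrand contains no $dx'$, so the integral vanishes.
* On $y_1=0$, the maps $f_j$ with $j\ne1$ are $\iota_0$ composed with the $n-1$ maps defined in dimension $n-1$. The same holds on $y_i=1$, with $\iota_i$ and $j\ne i$.

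Hence the facets sum to $K(\partial Z)$, and (2) becomes
$$\int_0^1b_Z-W'_Z=dK(Z)-K(\partial Z).$$
This says that $\mathrm{ev}R(Z)-(T_Z,\omega_Z,W'_Z)=(d\mathbf K+\mathbf K\partial)(Z)$. In particular $(T_Z,\omega_Z,W'_Z)$ is a chain map, so $W'=W$ by uniqueness of the signs. ∎

**Corollary 3 (Lima-Filho's theorem, with an explicit homotopy).** *For equidimensional $A$ and $B$, with $A$ of simplicial degree $m$, the formula*
$$A\otimes B\mapsto J_\mu(RA\otimes RB)-\mathbf K(A\bar\times B)+\mathbf KA\boxtimes_\mu\mathrm{ev}RB+(-1)^m\,\mathrm{Reg}A\boxtimes_\mu\mathbf KB$$
*is a natural homotopy between $\mathrm{Reg}\circ\bar\times$ and $\boxtimes_\mu\circ(\mathrm{Reg}\otimes\mathrm{Reg})$.*

*Proof.* Combine (b), (c) and Lemma 1. The resulting current has order zero, and so does its derivative, by the homotopy identity. It therefore lies in the subcomplex of locally normal currents used in [LF]. ∎

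## 6. Theorem A(d): restriction and intersection

Let $U'\subset U$ be a smooth closed subvariety of complex codimension $e$. In an algebraic local chart $(\nu,u')$ with $U'=\{\nu=0\}$, put
$$\delta_\varepsilon=d\chi(|\nu|/\varepsilon)\wedge\mathrm{vol}.$$
Here $\mathrm{vol}$ is the volume form of mass one on $S^{2e-1}$, pulled back by $\nu/|\nu|$. These forms approximate the delta current of $U'$.

We say that a current $S$ *restricts to* $S'$ if $\langle S,\delta_\varepsilon\wedge\varphi\rangle\to\langle S',\varphi\rangle$ in every such chart, for all compactly supported forms $\varphi(u')$. A path restricts to another if this holds for $a(x)$ and for $\int_0^xb$, for every $x$.

**Proposition 4.** *Suppose that $Z$ is $\mathbb R$-admissible, and that its support meets $L\times U'$ in real codimension at least $2p$ for every flat or real flat $L$. Then the path of $R(Z)$ restricts to the path of $R(Z|_{U'})$.*

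*Proof.* Let $P_0$ be $\{x\}$ or $[0,x]$. Use polar coordinates in $\nu$, and pull $h^*Z$ back to $P\times\Delta^n$, where
$$P=[0,r_0]\times S^{2e-1}\times P_0\times(\text{a small box in }U').$$
By hypothesis, this chain is good for a general choice of $r_0$ and of the box. We may assume that $\varphi$ is supported inside the box.

Apply (2), with $U$ replaced by a point, to $\psi=(\chi(|\nu|/\varepsilon)-1)\,\mathrm{vol}\wedge\varphi$. By dominated convergence, all terms tend to zero except the term containing $\delta_\varepsilon$ and the boundary term at $|\nu|=0$. These give
$$\lim_{\varepsilon\to0}\int_{h^*Z|P_0}\theta_n\wedge\delta_\varepsilon\wedge\varphi=\int_{h^*(Z|_{U'})|P_0}\theta_n\wedge\varphi .$$
By (4), this is the assertion. ∎

Now let $A\otimes B\in\mathcal Z_{\mathbb R}(U,U)$, and suppose that $A\times B$ satisfies this hypothesis for the diagonal of $U\times U$. By (b), the path of $R(A\cdot B)$ is exactly the restriction to the diagonal of the path of $R(A)\boxtimes R(B)$. As in [We], this internal product is only partially defined.

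## 7. Proof of Theorem B

Following an idea of Suslin [Su], we move the simplex by polynomial maps compatible with faces. Only finitely many subvarieties occur in the argument, so we may bound all simplicial degrees by some $N$.

Put $V_k=\{v\in\mathbb C^{k+1}:\sum v_i=0\}$ and $V=\prod_{k\le N}V_k$. For $v=(v_k)\in V$, define $\Phi^v:\Delta^1\times\Delta^n\to\Delta^n$ in barycentric coordinates by
$$\Phi^v(s,z)=z+s\sum_{\emptyset\ne I\subset\{0,\dots,n\}}\Big(\prod_{i\in I}z_i\Big)\,\iota_I(v_{|I|-1}).$$
Here $\iota_I$ places the coordinates, in order, in the positions $I$. These maps commute with face maps, and $\Phi^v(0,\cdot)$ is the identity. They also have the following property.

$(*)$ *If $s\ne0$, then $v\mapsto\Phi^v(s,z)$ is an affine surjection from $V$ onto the smallest face containing $z$.*

Indeed, let $I=\{i:z_i\neq0\}$. Only subsets of $I$ contribute, and $v_{|I|-1}$ occurs exactly once, with a nonzero coefficient.

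Take subvarieties $Z_j\in\mathcal Z^{p_j}(U_j,n_j)$ and independent parameters $v^1,\dots,v^r\in V$. Let $\tilde Z_j\subset\Delta^1\times\Delta^{n_j}\times U_j$ be the preimage of $Z_j$ under $\Phi^{v^j}$.

Fix $J_0\subset J\subset\{1,\dots,r\}$ and a flat or real flat $L\subset\prod_{j\in J}(\Delta^1\times\Delta^{n_j})$. Let $L_0$ be its projection to $\prod_{j\in J_0}\Delta^{n_j}$. Let $L^\circ\subset L$ be the locus where $s_j=0$ exactly for $j\in J_0$. Write $U_J=\prod_{j\in J}U_j$.

**Claim.** *Suppose that $\prod_{J_0}Z_j$ meets $L_0$ properly, which is vacuous if $J_0=\emptyset$. Then, for general parameters, $(\prod_J\tilde Z_j)\cap(L^\circ\times U_J)$ has real codimension at least $2\sum_Jp_j$ in $L\times U_J$.*

To prove this, consider the total family inside $V^r\times L\times U_J$. The conditions with $j\in J_0$ impose codimension at least $2\sum_{J_0}p_j$, because $L\to L_0$ is an affine surjection.

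Over each point of $L^\circ$, the condition with $j\notin J_0$ involves only $(v^j,u_j)$. It imposes codimension at least $2p_j$, by $(*)$ and because $Z_j$ meets faces properly. So the total family has codimension at least $2\sum_Jp_j$. By the semi-algebraic fibre dimension theorem, so do its fibres outside a nowhere dense subset of $V^r$. This proves the claim.

Choose parameters that are general for the finitely many data involved, including all components of faces of our cycles. Put
$$\phi_j=\Phi^{v^j}(1,\cdot)^*,\qquad H_j=\sum_{(1,n_j)\text{-shuffles }\tau}\operatorname{sgn}(\tau)\,\lambda_\tau^*(\Phi^{v^j})^*,$$
and, with Koszul signs,
$$\phi=\phi_1\otimes\dots\otimes\phi_r,\qquad H=\sum_j\phi_1\otimes\dots\otimes\phi_{j-1}\otimes H_j\otimes1\otimes\dots\otimes1 .$$
The claim has three consequences.

1. Take $J=\{j\}$ and $L=\lambda_\tau(F)$, with $F$ a face of $\Delta^{n_j+1}$. The projection of $L$ to $\Delta^{n_j}$ is a face. Hence $H_jZ_j$ is defined and lies in Bloch's complex. The Eilenberg–Zilber formula gives $\partial H_j+H_j\partial=1-\phi_j$, and so $\partial H+H\partial=1-\phi$.

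2. Take $L$ inside the locus where all $s_j=1$. Only $J_0=\emptyset$ occurs. Hence $\phi(Z_1\otimes\dots\otimes Z_r)\in\mathcal Z_{\mathbb R}(U_1,\dots,U_r)$.

3. Suppose $Z_1\otimes\dots\otimes Z_r\in\mathcal Z_{\mathbb R}(U_1,\dots,U_r)$. Then the hypothesis of the claim always holds, so every $\prod_J\tilde Z_j$ is $\mathbb R$-admissible. This property survives setting some $s_j$ equal to $0$ or $1$, and permuting coordinates. Hence $H(Z_1\otimes\dots\otimes Z_r)$ also lies in $\mathcal Z_{\mathbb R}(U_1,\dots,U_r)$.

Now let $c$ be a chain in the full tensor product with $\partial c\in\mathcal Z_{\mathbb R}(U_1,\dots,U_r)$. Then
$$c-\partial Hc=\phi c+H\partial c\in\mathcal Z_{\mathbb R}(U_1,\dots,U_r).$$
So the quotient complex is acyclic. ∎

## 8. Proof of Theorem C

Suppose that $r$ is strictly multiplicative. Let $U=\mathbb C\setminus\{0,1\}$, and let $A\subset\Delta^1\times U$ be the diagonal. Then $A\in\mathcal Z^1_{\rm eq}(U,1)$ and $\partial A=0$. The current $T_A$ is the interval $(0,1)$ up to sign, so its class in $H^1(U,\mathbb Z)$ is nonzero.

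Write $r(A)=(T,\omega,W)$ and $E=\omega|_U-T=dW$. The current $T$ is real and nonzero, while $\omega$ has type $(1,0)$. Hence $E\ne0$, and therefore $W\ne0$.

Exchanging the factors of $U\times U$ sends $A\bar\times A$ to its negative. It sends $r(A)\boxtimes_\mu r(A)$ to $-r(A)\boxtimes_{1-\mu}r(A)$. So the products for $\mu$ and $1-\mu$ agree. Their third components differ by
$$(1-2\mu)(W\times E+E\times W).$$
The two summands are nonzero and have different bidegrees on $U\times U$. Thus $\mu=\tfrac12$.

Since $\bar\times$ is associative, the two bracketings of $r(A)\boxtimes_\mu r(A)\boxtimes_\mu r(A)$ also agree. Their third components differ by
$$\mu(1-\mu)(E\times E\times W-W\times E\times E).$$
For $\mu=\tfrac12$ this is nonzero, again by degrees. This is a contradiction. ∎
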